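\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Gp}{G_{\geq p}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dd}{\textsc{Directed Detour}}
\newcommand{\dld}{\textsc{Directed Long Detour}}
\newcommand{\Search}{\textsf{Search}}

\title{Detours in planar digraphs by depth-first search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\dld{} asks whether a digraph has a simple $s$-to-$t$ path that is at least $k$ arcs longer than a shortest one; \dd{} is the case $k=1$. For planar digraphs, Hatzel, Majewski, Pilipczuk and Soko\l{}owski~[SOSA 2023] solved \dd{} in time $\Oh(n^2)$, and \dld{} in randomized time $2^{\Oh(k)}\cdot n^4$ or deterministic time $2^{\Oh(k)}\cdot n^4\log n$.

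We give a shorter proof of both results. It rests on one procedure: a left-first depth-first search whose first $k-1$ steps are confined to a prescribed set of vertices. The graph is never cut or augmented, and the Jordan curve theorem is applied to a single cycle. The proof also improves the two bounds for \dld{} to $2^{\Oh(k)}\cdot n^2$ and $2^{\Oh(k)}\cdot n^2\log n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Finding a path that is not shortest is a remarkably delicate task in digraphs. In \dld{} the input is a digraph $G$, vertices $s$ and $t$, and an integer $k\geq 1$, and we look for a simple $s$-to-$t$ path of length at least $\operatorname{dist}_G(s,t)+k$. Even the case $k=1$, called \dd{}, was shown to be polynomial-time solvable only recently, by Chen, Wein and Zhang~\cite{CWZ}. Li~\cite{Li} has since solved it in time $\Oh(n^3m)$ on digraphs with $n$ vertices and $m$ arcs. To our knowledge, it remains open whether \dld{} is fixed-parameter tractable in $k$ on general digraphs.

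Much more is known in the plane. Wu and Wang~\cite{WW} solved \dd{} on planar digraphs in cubic time. Fomin et al.~\cite{FGLSSS} reduced \dld{} to \textsc{3-Disjoint Paths}, and Jacob, W\l{}odarczyk and Zehavi~\cite{JWZ} reduced it to \textsc{2-Disjoint Paths}. Combined with the algorithm of Schrijver~\cite{Schrijver}, either reduction gives time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ on planar digraphs. The work closest to ours is that of Hatzel, Majewski, Pilipczuk and Soko\l{}owski~\cite{HMPS}, who replaced Schrijver's algorithm by a greedy choice of leftmost paths. They proved the first theorem below, and the second one with $n^4$ in place of $n^2$.

\begin{theorem}\label{thm:detour}
There is a deterministic $\Oh(n^2)$-time algorithm for \dd{} on $n$-vertex planar digraphs.
\end{theorem}

\begin{theorem}\label{thm:long}
On $n$-vertex planar digraphs, \dld{} has a Monte Carlo algorithm with running time $2^{\Oh(k)}\cdot n^2$ and a deterministic algorithm with running time $2^{\Oh(k)}\cdot n^2\log n$.
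\end{theorem}

We keep the outline of~\cite{FGLSSS,HMPS}. Once solutions that are only $\Oh(k)$ longer than a shortest path have been excluded, the task is to find a long path $Q$ between two vertices of one BFS layer that leaves room for a continuation to $t$. From~\cite{HMPS} we take two further ideas: $Q$ should be as far left as possible, and its two ends should receive different colors. Separating the ends of a long path in this way also appears in~\cite{FLPSZ,JWZ}.

The difference lies in how $Q$ is found. Hatzel et al.\ guess three vertices of $Q$, compute a leftmost monochromatic path, cut the plane open along it, repair the outer face, and compute a second leftmost path. Their analysis uses two orders on paths and an exchange argument for each of the two pieces. We observe that a left-first search from the last vertex of $Q$ finds all of $Q$ in one run, provided that it obeys the coloring at depths below $k$ and ignores it afterwards. Indeed, the search could go wrong only by taking a shortcut between the two ends of $Q$, and the coloring forbids this. Thus one guessed vertex, one order and one exchange argument suffice. For $k=1$ the coloring plays no role, and what remains is essentially the algorithm of~\cite{HMPS} for Theorem~\ref{thm:detour}.

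Earlier proofs exclude the slightly longer solutions by calling the \textsc{Exact Detour} algorithm of Bez\'akov\'a et al.~\cite{BCDF}. To keep the running time explicit, we give a short direct algorithm for this step. It uses the method of representative families~\cite{Monien,FLPS}, applied only to the last few vertices of a path, much as in the work of Fluschnik, Kellerhals and Renken~\cite{FKR}. Apart from basic facts on plane graphs, the only result we import is the construction of universal sets.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs and layers.}
Our digraphs have no loops or parallel arcs, but may have opposite arcs. A planar one therefore has $\Oh(n)$ arcs. Paths are simple, while walks may repeat vertices. We write $|W|$ for the number of arcs of a walk $W$, $P[u\to v]$ for a subpath of $P$, and $\circ$ for concatenation.

We delete all vertices that are unreachable from $s$, and answer ``no'' if $t$ is among them. Let $d(v)=\operatorname{dist}_G(s,v)$. Fix a BFS tree $T$ rooted at $s$, and let $T[s\to v]$ be its path from $s$ to $v$. The \emph{layers} are the sets $L_p=\{v: d(v)=p\}$, and $\Gp$ is the subgraph induced by the vertices with $d(v)\geq p$.

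\paragraph*{Excess.}
The \emph{excess} of a walk $W$ from $u$ to $v$ is
\[
 \ex(W)=|W|+d(u)-d(v).
\]
It is additive under concatenation, and it is nonnegative because $d$ grows by at most one along an arc. If both ends of $W$ lie in the same layer, then $\ex(W)=|W|$. A \emph{$k$-detour} is an $s$-to-$t$ path of excess at least $k$. These are exactly the solutions to \dld{}.

\paragraph*{Plane embeddings.}
An embedding of a planar digraph, given by the clockwise order of the arcs around each vertex, can be computed in linear time~\cite{HT}. Reversing all these orders gives its \emph{mirror image}. We fix one embedding and refer to it and its mirror image as \emph{the two embeddings}.

We use the Jordan curve theorem in the following form. Let $C$ be a cycle of the underlying undirected graph, traversed in a fixed direction. Removing $C$ splits the plane into two regions, \emph{left} and \emph{right}. Suppose that the traversal reaches a vertex $v$ along $e$ and leaves it along $e'$. Going clockwise around $v$ from $e$, the arcs strictly between $e$ and $e'$ lead into the left region, and those after $e'$ lead into the right region.

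\paragraph*{Universal families.}
A family $\UU$ of subsets of $V(G)$ is \emph{$h$-universal} if for all disjoint $X,Y\subseteq V(G)$ with $|X|+|Y|\leq h$, some $U\in\UU$ contains $Y$ and is disjoint from $X$. Naor, Schulman and Srinivasan~\cite{NSS} construct such a family of size $2^{\Oh(h)}\log n$ deterministically in time $2^{\Oh(h)}\cdot n\log n$.

\section{Directed Detour}\label{sec:detour}

This section describes the search and derives Theorem~\ref{thm:detour}. We allow an arbitrary $k\geq1$, so that Section~\ref{sec:long} can use the analysis unchanged.

Let $y\in L_p$ with $p\geq 1$. A \emph{return to $y$} is a path in $\Gp$ from a vertex of $L_p\setminus\{y\}$ to $y$ that has no inner vertex in $L_p$. An \emph{exit from $y$} is a $y$-to-$t$ path in $\Gp$. Suppose that a return $Q$, starting at $x$, and an exit $R$ meet only in $y$. Since $x$ is the only vertex of $T[s\to x]$ in $\Gp$,
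\begin{equation}\label{eq:glue}
 T[s\to x]\circ Q\circ R\quad\text{is an $s$-to-$t$ path of excess }|Q|+\ex(R).
\end{equation}
The following converse goes back to~\cite{FGLSSS}.

\begin{claim}\label{cl:split}
Every $s$-to-$t$ path $P$ of positive excess is the concatenation of a shortest path, a return to some vertex $y$, and an exit from $y$.
\end{claim}

\begin{proof}
Since $d$ grows by at most one along an arc, $P$ enters a layer only after visiting all lower layers. If it met each layer at most once, it would pass through $L_0,L_1,\ldots$ in order and have excess zero. So let $L_p$ be the lowest layer that $P$ meets more than once; here $p\geq 1$, as $L_0=\{s\}$. Let $x$ and $y$ be the first two vertices of $P$ in $L_p$. Each of $L_0,\ldots,L_{p-1}$ is visited exactly once, and these are precisely the visits before $x$. Hence $P[s\to x]$ is a shortest path, $P[x\to y]$ is a return, and $P[y\to t]$ is an exit.
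\end{proof}

The next procedure looks for a long return. Besides $k$ and an embedding, it takes a vertex $y\in L_p$ with $p\geq 1$ and a set $U\subseteq V(G)$.

\begin{tcolorbox}
\noindent$\Search(y,U)$

\smallskip
\noindent Run a depth-first search from $y$ in $\Gp$, following arcs backwards. The stack is always a path ending in $y$. The \emph{depth} of a vertex is the length of this path just after the vertex is pushed. No vertex is pushed twice.
\begin{enumerate}
\item \textbf{Order.} At a vertex $v$, examine the arcs with head $v$ in clockwise order, starting from the arc by which the search reached $v$. At $y$, start from the arc of $T$ that enters $y$.
\item \textbf{Restriction.} Only vertices of $U\setminus L_p$ may be pushed at depths $1,\ldots,k-1$. A vertex refused by this rule stays unvisited.
\item \textbf{Stopping.} Stop as soon as a vertex of $L_p\setminus\{y\}$ is pushed, and let $Q$ be the stack. \emph{Succeed} if $t$ is reachable from $y$ in $\Gp-(V(Q)\setminus\{y\})$. In all other cases, \emph{fail}.
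\end{enumerate}
\end{tcolorbox}

The depth-first search examines each arc at most once, so the procedure takes time $\Oh(n)$. If it succeeds, then $Q$ is a return, and $|Q|\geq k$ by Rule~2. By~\eqref{eq:glue}, success therefore yields a $k$-detour. It remains to show that some run succeeds.

\begin{lemma}\label{lem:search}
Suppose that $G$ has a $k$-detour and that every $k$-detour has excess at least $3k-2$. Then there are a vertex $y\neq s$ and disjoint sets $X,Y$ of $k-1$ vertices each such that, in one of the two embeddings, $\Search(y,U)$ succeeds for every $U$ that contains $Y$ and is disjoint from $X$.
\end{lemma}

\begin{proof}
Take a shortest $k$-detour $P$. By Claim~\ref{cl:split}, it consists of a shortest path, a return $Q_0$ to some $y\in L_p$, and an exit $R$. The path $T[s\to y]\circ R$ is shorter than $P$, so it is not a $k$-detour. Thus $\ex(R)\leq k-1$.

Call a return to $y$ \emph{good} if it has length at least $k$ and meets $R$ only in $y$. The return $Q_0$ is good, because $|Q_0|=\ex(P)-\ex(R)\geq 2k-1\geq k$. By~\eqref{eq:glue}, every good return $Q$ gives a $k$-detour of excess $|Q|+\ex(R)$. Hence \emph{every} good return has length at least $(3k-2)-(k-1)=2k-1$.

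Let $e_0$ be the arc of $T$ entering $y$. Choose the embedding in which, going clockwise around $y$ from $e_0$, the last arc of $Q_0$ comes before the first arc of $R$. If $R$ has no arcs, choose either one.

Write a return to $y$ as $q_\ell\ldots q_1q_0$ with $q_0=y$, and put $e_i=q_iq_{i-1}$ for $1\leq i\leq\ell$. Its \emph{code} is the sequence $(a_0,\ldots,a_{\ell-1})$, where $e_{i+1}$ is the $a_i$-th arc after $e_i$ in the clockwise order around $q_i$. From now on, let $Q=q_\ell\ldots q_0$ be the good return with the lexicographically smallest code. Define
\[
 X=\{q_j:\ell-k+2\leq j\leq\ell\},\qquad Y=\{q_j:1\leq j\leq k-1\}.
\]
These sets are disjoint since $\ell\geq 2k-1$. Fix a set $U$ that contains $Y$ and is disjoint from $X$. We will show that the search stops with $Q$ on the stack. The first step is that paths joining $Q$ from the left avoid $R$; see Figure~\ref{fig:cycle}.

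\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,v/.style={circle,fill,inner sep=1.4pt}]
 \draw[dashed,gray,thin] (-3,0) -- (3,0) node[right,black] {$L_p$};
 \node[v,label=below left:{$y$}] (y) at (180:2) {};
 \node[v,label=below right:{$q_\ell$}] (x) at (0:2) {};
 \node[v,label=left:{$q_i$}] (q) at (135:2) {};
 \node[v,label=right:{$r$}] (r) at (45:2) {};
 \node[v] (a) at (0,-1) {};
 \node[v,label=right:{$t$}] (t) at (0,0.7) {};
 \draw[->] (0:2) arc (0:177:2);
 \node at (0,1.7) {$Q$};
 \draw[->,gray] (a) -- (y);
 \draw[->,gray] (a) -- (x);
 \node[gray] at (0,-0.6) {$T$};
 \draw[->,blue] (y) -- node[above] {$R$} (t);
 \draw[->,red] (r) .. controls (1.6,3.1) and (-1.6,3.1) .. node[above] {$S$} (q);
\end{tikzpicture}
\caption{The return $Q$ and a path of $T$ form a cycle that separates $S$ from $R$.}
\label{fig:cycle}
\end{figure}

\begin{claim}\label{cl:left}
Let $0\leq i<\ell$, and let $S$ be a path in $\Gp$ that ends in $q_i$ and has no inner vertex on $Q$. If the last arc of $S$ lies strictly between $e_i$ and $e_{i+1}$, clockwise around $q_i$, then $S$ is disjoint from $R-y$.
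\end{claim}

\begin{proof}
We may assume that $R$ has an arc. Ignoring directions, $Q$ and the path of $T$ between $q_\ell$ and $y$ form a cycle $C$. The only vertices of $C$ in $\Gp$ are those of $Q$. Traverse $C$ in the direction $e_0,e_1,\ldots,e_\ell$.

By the minimality of the code, $e_1$ comes no later than the last arc of $Q_0$ in the clockwise order from $e_0$. So the first arc of $R$ comes after $e_1$ and leads into the right region. As $R$ never meets $C$ again, all of $R-y$ lies in that region. The path $S$, read backwards, leaves $q_i$ into the left region and has no inner vertex on $C$. Hence it has no vertex in the right region.
\end{proof}

\begin{claim}\label{cl:follow}
Let $0\leq i<\ell$. Suppose that the search has just pushed $q_i$, the stack is $Q[q_i\to y]$, and none of $q_{i+1},\ldots,q_\ell$ has been pushed. Then the search pushes no further vertex of $V(Q)\cup L_p$ before it examines $e_{i+1}$.
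\end{claim}

\begin{proof}
Otherwise, let $r$ be the first such vertex. When $r$ is pushed, the stack is $S\circ Q[q_i\to y]$, where $S$ starts at $r$ and has no inner vertex in $V(Q)\cup L_p$. By Rule~1, the last arc of $S$ lies strictly between $e_i$ and $e_{i+1}$. Put
\[
 Q'=\begin{cases}
  Q[q_\ell\to r]\circ S\circ Q[q_i\to y] & \text{if $r$ lies on $Q$,}\\
  S\circ Q[q_i\to y] & \text{otherwise.}
 \end{cases}
\]
In the first case $r=q_j$ for some $j>i$, and in the second case $r\in L_p\setminus\{y\}$. Either way, $Q'$ is a return to $y$. It meets $R$ only in $y$ by Claim~\ref{cl:left}, and its code is smaller than that of $Q$. By the choice of $Q$, we must have $|Q'|\leq k-1$.

In particular, $r$ was pushed at depth at most $k-1$, so $r\in U\setminus L_p$ by Rule~2. Thus $r$ lies on $Q$, and $|Q[q_\ell\to r]|\leq|Q'|-1\leq k-2$. This means that $r\in X$, although $X$ is disjoint from $U$.
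\end{proof}

The hypothesis of Claim~\ref{cl:follow} holds for $i=0$. If it holds for some $i<\ell$, then the search does not stop before it examines $e_{i+1}$, and at that moment $q_{i+1},\ldots,q_\ell$ are still unvisited. Rule~2 allows $q_{i+1}$ to be pushed, since either $i+1\geq k$ or $q_{i+1}\in Y\subseteq U\setminus L_p$. So the hypothesis holds for $i+1$ as well. By induction, the search stops with $Q$ on the stack. The exit $R$ shows that it then succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detour}]
Let $k=1$. Run $\Search(y,\emptyset)$ for every $y\neq s$ in both embeddings, and answer ``yes'' if some run succeeds. This takes time $\Oh(n^2)$. Since $3k-2=1$, Lemma~\ref{lem:search} applies to every yes-instance, with $X=Y=\emptyset$.
\end{proof}

\section{Directed Long Detour}\label{sec:long}

For Theorem~\ref{thm:long}, we still have to handle the $k$-detours of excess at most $3k-3$, which Lemma~\ref{lem:search} excludes. This step does not use planarity.

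\begin{lemma}\label{lem:small}
Suppose that $G$ has $m$ arcs. Given $K\geq1$ and a $2K$-universal family $\UU$, one can decide in time $\Oh(K^2|\UU|^2m)$, for each $j\leq K$, whether $G$ has an $s$-to-$t$ path of excess exactly $j$.
\end{lemma}

\begin{proof}
The excess of a closed walk equals its length. Therefore,
\begin{equation}\label{eq:local}
 \text{in a walk of excess at most $K$, two visits to one vertex are at most $K$ steps apart.}
\end{equation}
Call the last $K$ vertices of a path, or all of them if there are fewer, its \emph{window}.

For $i=0,\ldots,n-1$ we build a family $\FF_i$ of paths of length $i$ that start at $s$. The family $\FF_0$ contains only the trivial path. The \emph{candidates} for $\FF_{i+1}$ are the paths of excess at most $K$ obtained by appending one arc to a member of $\FF_i$. For each vertex $v$ and each $U\in\UU$, we put into $\FF_{i+1}$ one candidate that ends in $v$ and whose window is contained in $U$, if there is one.

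Suppose that $G$ has an $s$-to-$t$ path of length $\ell$ and excess at most $K$. We prove by induction on $i\leq\ell$ that some $s$-to-$t$ path of length $\ell$ has a prefix in $\FF_i$. This is clear for $i=0$. If it holds for some $i<\ell$, then there is such a path $A\circ B$ in which $A$ is a candidate for $\FF_{i+1}$. Let $v$ be the last vertex of $A$. Choose $U\in\UU$ that contains the window of $A$ and avoids the first $K$ vertices of $B-v$ (all of them, if there are fewer). The candidate $A$ is eligible for the pair $(v,U)$, so some path $A'$ was selected for this pair.

The walk $A'\circ B$ has the same ends and length as $A\circ B$, and hence the same excess. By~\eqref{eq:local}, a repeated vertex would lie both in the window of $A'$ and among the first $K$ vertices of $B-v$. The former set is contained in $U$ and the latter avoids $U$. So $A'\circ B$ is a path, which completes the induction. Taking $i=\ell$, we see that an $s$-to-$t$ path of excess $j\leq K$ exists if and only if some member of $\FF_{d(t)+j}$ ends in $t$.

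A selected path ending in $v$ has one of the lengths $d(v),\ldots,d(v)+K$. So at most $(K+1)|\UU|$ selected paths end in $v$, and we try at most $(K+1)|\UU|\,m$ extensions in total. Store each path as its last arc and a pointer to the path it extends. By~\eqref{eq:local}, testing whether an extension is a candidate requires only the window and takes time $\Oh(K)$. Comparing a candidate with all sets in $\UU$ takes time $\Oh(K|\UU|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By Theorem~\ref{thm:detour} we may assume that $k\geq 2$. Put $K=3k-3$ and construct a $2K$-universal family $\UU$ of size $2^{\Oh(k)}\log n$. Using Lemma~\ref{lem:small}, test whether some $s$-to-$t$ path has excess in $\{k,\ldots,K\}$, and answer ``yes'' if so. This takes time $2^{\Oh(k)}\cdot n\log^2 n$, which is within both claimed bounds.

Otherwise every $k$-detour has excess at least $3k-2$. Run $\Search(y,U)$ for every $y\neq s$ and every $U\in\UU$ in both embeddings, and answer ``yes'' exactly if some run succeeds. A successful run yields a $k$-detour. Conversely, if a $k$-detour exists, then Lemma~\ref{lem:search} provides sets $X$ and $Y$ with $|X|+|Y|=2k-2\leq 2K$. Some $U\in\UU$ contains $Y$ and avoids $X$, so some run succeeds. The searches take total time $\Oh(|\UU|\,n^2)=2^{\Oh(k)}\cdot n^2\log n$.

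For the Monte Carlo algorithm, run the searches with $4^{k}$ independent, uniformly random sets $U\subseteq V(G)$ instead of the members of $\UU$. Each of them contains $Y$ and avoids $X$ with probability $4^{-(k-1)}$. A yes-instance is therefore rejected with probability at most $e^{-4}$, and a no-instance is never accepted. The running time is $2^{\Oh(k)}\cdot n^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDF}
I.~Bez\'akov\'a, R.~Curticapean, H.~Dell, and F.~V. Fomin.
Finding detours is fixed-parameter tractable.
\emph{SIAM J. Discrete Math.}, 33(4), 2019. arXiv:1607.07737.

\bibitem{CWZ}
K.~Chen, N.~Wein, and Y.~Zhang.
A polynomial-time algorithm for the next-to-shortest path problem on positively weighted directed graphs.
arXiv:2511.04345, 2025.

\bibitem{FKR}
T.~Fluschnik, L.~Kellerhals, and M.~Renken.
Locally rainbow paths.
arXiv:2402.12905, 2024.

\bibitem{FGLSSS}
F.~V. Fomin, P.~A. Golovach, W.~Lochet, D.~Sagunov, K.~Simonov, and S.~Saurabh.
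Detours in directed graphs.
In \emph{STACS 2022}, LIPIcs 219, 29:1--29:16, 2022.

\bibitem{FLPS}
F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh.
Efficient computation of representative families with applications in parameterized and exact algorithms.
\emph{J. ACM}, 63(4), 2016.

\bibitem{FLPSZ}
F.~V. Fomin, D.~Lokshtanov, F.~Panolan, S.~Saurabh, and M.~Zehavi.
Long directed $(s,t)$-path: FPT algorithm.
\emph{Inf. Process. Lett.}, 140:8--12, 2018.

\bibitem{HMPS}
M.~Hatzel, K.~Majewski, M.~Pilipczuk, and M.~Soko\l{}owski.
Simpler and faster algorithms for detours in planar digraphs.
In \emph{SOSA 2023}. arXiv:2301.02421.

\bibitem{HT}
J.~Hopcroft and R.~Tarjan.
Efficient planarity testing.
\emph{J. ACM}, 21(4):549--568, 1974.

\bibitem{JWZ}
A.~Jacob, M.~W\l{}odarczyk, and M.~Zehavi.
Long directed detours: Reduction to 2-Disjoint Paths.
\emph{Inf. Process. Lett.}, 186:106491, 2024.

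\bibitem{Li}
S.~Li.
Local representatives and shortest completions for next-to-shortest paths in directed graphs.
arXiv:2609.22940, 2026.

\bibitem{Monien}
B.~Monien.
How to find long paths efficiently.
\emph{Ann. Discrete Math.}, 25:239--254, 1985.

\bibitem{NSS}
M.~Naor, L.~J. Schulman, and A.~Srinivasan.
Splitters and near-optimal derandomization.
In \emph{FOCS 1995}, 182--191.

\bibitem{Schrijver}
A.~Schrijver.
Finding $k$ disjoint paths in a directed planar graph.
\emph{SIAM J. Comput.}, 23(4):780--788, 1994.

\bibitem{WW}
B.~Y. Wu and H.-L. Wang.
The next-to-shortest path problem on directed graphs with positive edge weights.
\emph{Networks}, 65(3):205--211, 2015.

\end{thebibliography}

\end{document}
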